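# The mean curvature of associative, coassociative and Cayley submanifolds by one orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Madnick expressed the mean curvature of associative, coassociative and Cayley submanifolds in terms of the ambient torsion, using moving frames and computer algebra. We obtain all three formulas from the first variation of volume and one orthogonal projection. Their three constants are values of $\sqrt{1-1/m}$, where $m$ counts monomials. We also prove their obstruction to coassociatives and their minimality criteria for smooth structures. The coassociative criterion holds for torsion classes, but we show that it fails for individual structures.

## 1. Known results and what is new

Ball and Madnick [BM] proved the three formulas of Theorem A and the obstruction of Theorem C below. From the formulas they read off the torsion classes in Theorem B. As they report, Reynolds [R] had earlier found the associative formula and a less refined Cayley formula. The proof in [BM] has three stages:

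1. decompose the torsion, with explicit bases, under the stabilizer of a calibrated plane;
2. solve two systems of 56 linear equations by computer;
3. carry out a separate moving-frame calculation in each geometry.

A short variational argument is also known. It expresses the mean curvature through the exterior derivative of the calibrating form (Lemma 1). It belongs to Lê's method of relative calibrations [L], and appears for semicalibrated currents in [DSS, §1] and [HM, §6]. Pacini and Raffero [PR, Lemma 2.3] used such an argument to express the mean curvature of coassociatives in terms of torsion when the $G_2$-structure is closed. I claim no novelty for Lemma 1, and I reprove it. I know of no proof of the full set of refined formulas other than [BM].

The contributions of this note are the following.

- **One proof of all three formulas (§3).** After Lemma 1, the only step is an orthogonal projection, Lemma 2. It needs no decomposition under the stabilizer, no structure equations and no computer calculation.
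- **Complete proofs of the converses (§4).** To deduce that torsion vanishes from the minimality of all calibrated submanifolds, one needs enough such submanifolds. This step is not addressed in [BM], and the Cartan–Kähler argument of [HL] requires analyticity. We supply it for smooth structures in the associative and Cayley cases.
- **A correction (§6).** The body of [BM] states the coassociative criterion for torsion classes, and we prove that statement. The introduction of [BM] states it for individual structures. We give a compact counterexample to that version.

## 2. Notation and statements

All objects are smooth and $M$ is connected. We identify vectors with covectors, and multivectors with forms, using the metric. The mean curvature vector is $H=\sum_i(\nabla_{v_i}v_i)^\perp$, where $(v_i)$ is an orthonormal tangent frame.

The model forms on $\mathbb R^7$ and on $\mathbb R^8=\mathbb Re_0\oplus\mathbb R^7$ are
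$$
\begin{aligned}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi=*\varphi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247},\\
\Phi&=e^0\wedge\varphi+\psi .
\end{aligned}
$$
These are the conventions of [BM], with the indices on $\mathbb R^8$ lowered by one. The torsion forms of a $G_2$-structure are defined by
$$
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi ,
$$
where $\tau_3\in\Lambda^3_{27}$ and $\tau_2\in\Lambda^2_{14}$, so that $\tau_2\wedge\varphi=-*\tau_2$. Those of a $\mathrm{Spin}(7)$-structure are defined by
$$
d\Phi=\tau_1\wedge\Phi+*\tau_3,\qquad \tau_3\in\Lambda^3_{48}.
$$

We treat the three geometries together, using the following table. The group $G$ is $G_2$ in the first two rows and $\mathrm{Spin}(7)$ in the third.

| | $\alpha$ | $k$ | $\xi$ | $\theta$ | $\tau$ | $U$ | $m$ |
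|---|---|---|---|---|---|---|---|
| associative | $\varphi$ | 3 | $e^{123}$ | $3\tau_1$ | $\tau_3$ | $\Lambda^3_{27}$ | 4 |
| coassociative | $\psi$ | 4 | $e^{4567}$ | $4\tau_1$ | $-\tau_2$ | $\Lambda^2_{14}$ | 3 |
| Cayley | $\Phi$ | 4 | $e^{0123}$ | $\tau_1$ | $\tau_3$ | $\Lambda^3_{48}$ | 7 |

Here $k$ is the degree of $\alpha$, and $m$ is the number of monomials of $\alpha$ that omit the index $1$. In each row,
$$
d\alpha=\theta\wedge\alpha+*\tau\quad(+\,\tau_0\psi), \tag{1}
$$
where the term in parentheses occurs only in the associative case.

We use two standard algebraic facts.

**(F1)** [B1, B2] The group $G$ acts irreducibly on $\Lambda^1$. There is an orthogonal decomposition
$$\Lambda^{k+1}=(\Lambda^1\wedge\alpha)\oplus *U\quad(\oplus\,\mathbb R\psi)$$
into irreducible $G$-modules of distinct dimensions.

**(F2)** [HL] The form $\alpha$ is at most $1$ on unit simple $k$-vectors. The oriented planes on which it equals $1$ are called *calibrated*, and they form the $G$-orbit of $\xi$. The stabilizer is $\mathrm{SO}(4)$, acting in the standard way on $\langle e_4,\dots,e_7\rangle$, in the $G_2$ cases. It is $\mathrm{SU}(2)^3/\{\pm1\}$ in the Cayley case.

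A submanifold is *calibrated* if its tangent planes are. We do not assume $d\alpha=0$.

Given a calibrated plane $P$, choose a $G$-frame in which its unit $k$-vector is $\xi$. Define a linear map $j$ on $N=P^\perp$ by
$$
*\,j(X)=\frac{X\wedge(m\xi-\alpha)}{\sqrt{m(m-1)}}. \tag{2}
$$
Lemma 2 shows that $j$ embeds $N$ isometrically in $U$. Define $[\tau]\in N$ by
$$\langle[\tau],X\rangle=\langle\tau,j(X)\rangle\qquad(X\in N).$$
Thus $[\tau]$ is the component of $\tau$ in $j(N)$, regarded as a normal vector.

**Theorem A.** *Every calibrated submanifold satisfies*
$$H=-\theta^\perp-\sqrt{1-1/m}\;[\tau].$$
*That is,*
$$
\begin{aligned}
H&=-3\tau_1^\perp-\tfrac{\sqrt3}{2}[\tau_3] &&\text{(associative)},\\
H&=-4\tau_1^\perp+\tfrac{\sqrt6}{3}[\tau_2] &&\text{(coassociative)},\\
H&=-\tau_1^\perp-\tfrac{\sqrt{42}}{7}[\tau_3] &&\text{(Cayley)}.
\end{aligned}
$$

The three bracketed vectors are exactly the refined torsion forms $[(\tau_3)_{\mathsf C}]^\ddagger$, $[(\tau_2)_{\mathsf A}]^\natural$ and $[(\tau_3)_{\mathsf L}]^\dagger$ of [BM]. The appendix checks this, including signs.

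Write $W_1,W_7,W_{14},W_{27}$ for the modules containing $\tau_0,\tau_1,\tau_2,\tau_3$ in the $G_2$ case, and $W_8,W_{48}$ for those containing $\tau_1,\tau_3$ in the $\mathrm{Spin}(7)$ case. A *torsion class* is a sum of these modules. A structure belongs to the class if its other torsion forms vanish.

**Theorem B.**

1. *Every associative submanifold of $(M,\varphi)$ is minimal if and only if $\tau_1=\tau_3=0$. Equivalently, $d\varphi=\lambda\psi$ for a constant $\lambda$.*
2. *Every Cayley submanifold of $(M,\Phi)$ is minimal if and only if $d\Phi=0$.*
3. *A torsion class forces all calibrated submanifolds to be minimal if and only if it is contained in $W_1\oplus W_{14}$ (associative case), in $W_1\oplus W_{27}$ (coassociative case), or in $0$ (Cayley case).*

The class $W_1\oplus W_{27}$ is the one defined by $d\psi=0$.

**Theorem C.** *Along a coassociative submanifold, in a frame with $\xi=e^{4567}$,*
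$$\tau_0=-\tfrac{\sqrt{42}}7\langle\tau_3,w\rangle,\qquad w=\frac{7e^{123}-\varphi}{\sqrt{42}}.$$
*In particular, there are no coassociatives if $\tau_3=0$ and $\tau_0$ is nowhere zero. If every coassociative plane at $p$ is tangent to a coassociative submanifold, then $\tau_0$ and $\tau_3$ vanish at $p$.*

## 3. Proof of Theorem A

We first recall the "first cousin principle" of calibrated geometry:
$$
(\iota_X\alpha)|_P=0\qquad\text{for }X\in N. \tag{3}
$$
Indeed, let $X$ be a unit normal vector and $v_1,\dots,v_k$ an oriented orthonormal basis of $P$. Replace one $v_i$ by $v_i\cos t+X\sin t$ in $\alpha(v_1,\dots,v_k)$. The resulting function of $t$ has a maximum at $0$, so its derivative there vanishes. This is (3).

**Lemma 1.** *On a calibrated submanifold $\Sigma$, every normal vector $X$ satisfies*
$$\langle H,X\rangle=-\langle d\alpha,X\wedge\xi\rangle .$$

*Proof.* Extend $X$ locally to a vector field that is normal along $\Sigma$, and let $f_t$ be its flow. The function $|f_{t*}\xi|-\alpha(f_{t*}\xi)$ is nonnegative and vanishes at $t=0$. Its derivative at $0$ is therefore zero:
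$$
\sum_i\langle\nabla_{v_i}X,v_i\rangle=(\mathcal L_X\alpha)(\xi)=d\alpha(X\wedge\xi)+(d\iota_X\alpha)(\xi).
$$
The left side is $-\langle H,X\rangle$. The last term vanishes because $\iota_X\alpha$ pulls back to zero on $\Sigma$, by (3). ∎

**Lemma 2.** *The map $j$ is an isometric embedding of $N$ in $U$. For $X\in N$, the decomposition of $X\wedge\xi$ according to (F1) is*
$$
X\wedge\xi=\tfrac1m\,X\wedge\alpha+\sqrt{1-1/m}\;*j(X). \tag{4}
$$

*Proof.* Equation (4) is a rearrangement of (2). For every vector $Y$ we claim that
$$
\langle X\wedge\xi,\,Y\wedge\alpha\rangle=\langle X,Y\rangle,\qquad
\langle X\wedge\alpha,\,Y\wedge\alpha\rangle=m\langle X,Y\rangle .
$$
For the first identity, evaluate $\iota_X(Y\wedge\alpha)=\langle X,Y\rangle\alpha-Y\wedge\iota_X\alpha$ on $\xi$ and use (3). For the second, the left side defines a $G$-invariant symmetric form on the irreducible module $\Lambda^1$. It is therefore a multiple of the metric, and the multiple is $|e^1\wedge\alpha|^2=m$.

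It follows that $X\wedge(m\xi-\alpha)$ is orthogonal to $\Lambda^1\wedge\alpha$. In the associative case it is also orthogonal to $\psi$, since $X\wedge\varphi\perp\psi$ and no monomial of $\psi$ contains $e^{123}$. Hence $j(X)\in U$. Pythagoras' theorem in (4) gives
$$|X|^2=\tfrac1m|X|^2+\left(1-\tfrac1m\right)|j(X)|^2,$$
so $|j(X)|=|X|$. ∎

Now take the inner product of (1) with (4). By Lemma 1,
$$
-\langle H,X\rangle=\langle\theta,X\rangle+\sqrt{1-1/m}\,\langle\tau,j(X)\rangle\qquad\text{for all }X\in N.
$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

### Local existence

We use the classical rescaling method for elliptic systems, familiar from the local existence of pseudoholomorphic curves. The analytic inputs are the implicit function theorem, Sobolev embedding and extension, and two standard facts:

- composition with a smooth function is a smooth operation on the Sobolev space $H^s$ of a $k$-ball, for integers $s>k/2$;
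- a $C^3$ solution of a smooth, determined, first-order system is smooth wherever the linearized system is elliptic [Mo, Ch. 6].

**Lemma 3.** *In the associative and Cayley cases, every calibrated plane $P\subset T_pM$ is tangent at $p$ to a calibrated submanifold.*

*Proof.* **The equation.** Choose coordinates $(x,y)\in\mathbb R^k\times\mathbb R^4$, centred and orthonormal at $p$, with $P=\mathbb R^k\times0$. Planes near $P$ are graphs of linear maps $A:\mathbb R^k\to\mathbb R^4$.

By (F2), the calibrated planes form a smooth subbundle of the Grassmann bundle. Its codimension is $12-(14-6)=4$ in the associative case and $16-(21-9)=4$ in the Cayley case. Near $P$ it is therefore given by an equation
$$F(x,y,A)=0,$$
where $F$ is smooth and $\mathbb R^4$-valued, $F(0,0,0)=0$, and $L=\partial_AF(0,0,0)$ is onto.

**Ellipticity.** Let $h(A)$ be the value of $\alpha_p$ on the unit $k$-vector of the graph of $A$. This function has a critical point at $0$ and is constant on the calibrated planes. So its Hessian vanishes on their tangent space, which is $\ker L$.

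For unit vectors $\zeta\in\mathbb R^k$ and $X\in\mathbb R^4$, equation (3) gives $h(s\,\zeta\otimes X)=(1+s^2)^{-1/2}$. This has second derivative $-1$ at $s=0$, so $\zeta\otimes X\notin\ker L$. Hence the $4\times4$ matrix
$$\sigma(\zeta):X\mapsto L(\zeta\otimes X)$$
is invertible for $\zeta\ne0$. By homogeneity, $|\sigma(\zeta)^{-1}|\le C/|\zeta|$.

**Solving the equation.** Let $B\subset\mathbb R^k$ be the unit ball. Note that $H^6(B)\subset C^3$ and $H^5(B)\subset C^2$. Put
$$
\mathcal X=\{u\in H^6(B,\mathbb R^4):u(0)=0,\ du(0)=0\},\qquad
\mathcal Y=\{f\in H^5(B,\mathbb R^4):f(0)=0\}.
$$
The map $(t,u)\mapsto F(tx,tu,du)$ is smooth from a neighbourhood of $(0,0)$ in $\mathbb R\times\mathcal X$ to $\mathcal Y$. It vanishes at $(0,0)$, and its $u$-derivative there is $u\mapsto L(du)$.

This derivative is onto. Extend $f\in\mathcal Y$ to a $2\pi$-periodic $H^5$ function $\sum_{n\in\mathbb Z^k}f_ne^{in\cdot x}$, and set
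$$v=\sum_{n\neq0}(i\sigma(n))^{-1}f_n\,e^{in\cdot x}.$$
Then $v$ is real, lies in $H^6$, and satisfies $L(dv)=f-f_0$. So $u=v-v(0)-dv(0)x$ lies in $\mathcal X$ and satisfies $L(du)=f-f(0)=f$.

The implicit function theorem in Hilbert spaces now gives, for small $t>0$, a small $u\in\mathcal X$ with $F(tx,tu,du)=0$. The linearized system has symbol $\sigma$ at $x=0$, so $u$ is smooth near $0$. There, $x\mapsto(tx,tu(x))$ parametrizes the required submanifold. ∎

### Parts 1 and 2

If $\theta=0$ and $\tau=0$, Theorem A gives $H=0$. This proves every "if" assertion in Theorem B, including those of part 3.

Conversely, suppose that every calibrated plane at $p$ is tangent to a minimal calibrated submanifold. By Lemma 1, $d\alpha|_p$ lies in the $G$-invariant space
$$Z=\{\beta\in\Lambda^{k+1}:\ \beta\perp g(X\wedge\xi)\ \text{ for all }g\in G,\ X\in N\}.$$
The summands in (F1) are irreducible and pairwise non-isomorphic, so $Z$ is a sum of some of them. By (4), it contains neither $\Lambda^1\wedge\alpha$ nor $*U$. Hence $\theta$ and $\tau$ vanish at $p$. Together with Lemma 3, this proves the converses in parts 1 and 2.

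Finally, if a $G_2$-structure has $\tau_1=\tau_3=0$, then
$$0=d^2\varphi=d\tau_0\wedge\psi-\tau_0*\tau_2 .$$
The two terms are orthogonal, so $\tau_0$ is constant and $\tau_0\tau_2=0$. This gives the equivalence in part 1. It also shows that a structure of class $W_1\oplus W_{14}$ is of class $W_1$ or of class $W_{14}$.

### Part 3

For each excluded module $W_i$, it suffices to exhibit a structure of class $W_i$ with a non-minimal calibrated submanifold.

On $\mathbb R^7$ or $\mathbb R^8$, take the coframe $e^i=\exp(a_ix_1)\,dx_i$ with constants $a_i$. Then
$$de^I=a_I\,dx_1\wedge e^I,\qquad a_I=\sum_{i\in I}a_i.$$
Suppose that $e^I$ is a monomial of $\alpha$ with $1\notin I$. The coordinate $I$-planes are then calibrated, and Lemma 1 gives $\langle H,\partial_1\rangle=-a_I$. In each of the following examples $a_I\neq0$.

- **$W_7$ and $W_8$.** Take all $a_i=1$. Then $d\alpha=k\,dx_1\wedge\alpha$ in all three cases. Use $I=246$ for $\varphi$, and $I=4567$ for $\psi$ and $\Phi$.
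- **$W_{14}$.** Take $(a_1,\dots,a_7)=(0,-2,-2,1,1,1,1)$. Then $d\varphi=0$. Use $I=4567$.
- **$W_{27}$.** Take $a_2=1$, $a_3=-1$ and all other $a_i=0$. Then $d\psi=0$. Also $7\tau_0\,\mathrm{vol}=d\varphi\wedge\varphi=0$, because any two monomials of $\varphi$ share an index. Use $I=246$.
- **$W_{48}$.** Extend the previous example by $a_0=0$. Since $d\varphi$ is orthogonal to $\psi$ and to $\Lambda^1\wedge\varphi$, the form $d\Phi=-e^0\wedge d\varphi$ is orthogonal to $\Lambda^1\wedge\Phi$. Use $I=0246$.

This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

The form $\varphi$ pulls back to zero on a coassociative submanifold, and hence so does $d\varphi$. Since $\tau_3\perp\varphi$,
$$
0=\langle d\varphi,e^{4567}\rangle=\tau_0+\langle\tau_3,e^{123}\rangle=\tau_0+\tfrac{\sqrt{42}}7\langle\tau_3,w\rangle .
$$

The unit form $w$ lies in $\Lambda^3_{27}$, because $w\wedge\varphi=0$ and $w\wedge\psi=0$. If every coassociative plane at $p$ is tangent to a coassociative submanifold, the identity above holds at $p$ with $gw$ in place of $w$, for all $g\in G_2$. Averaging over $G_2$ gives $\tau_0=0$. The forms $gw$ span the irreducible module $\Lambda^3_{27}$, so $\tau_3=0$ as well. ∎

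## 6. The coassociative converse fails for individual structures

The introduction of [BM] asserts that a $G_2$-structure whose coassociatives are all minimal has $d\psi=0$. The argument with $Z$ in §4 proves this at any point where every coassociative plane is tangent to a coassociative submanifold. In general the assertion is false, even if coassociatives pass through every point.

**Proposition D.** *There is a $G_2$-structure on $S^3\times T^4$ with $d\psi\neq0$ for which all the tori $\{q\}\times T^4$ are coassociative and every coassociative submanifold is minimal.*

*Proof.* Take a left-invariant coframe on $S^3$ with $de^1=e^{23}$, $de^2=e^{31}$, $de^3=e^{12}$, and a closed coframe $e^4,\dots,e^7$ on $T^4$. The model forms then satisfy
$$d\varphi=\psi-e^{4567},\qquad d\psi=0.$$
On a coassociative $\Sigma$ we have $d\varphi|_\Sigma=0$, so $e^{4567}|_\Sigma=\psi|_\Sigma=\mathrm{vol}_\Sigma$. By the equality case of Cauchy–Schwarz, $T\Sigma=\langle e_4,\dots,e_7\rangle$. Thus the coassociatives are, locally, exactly the tori $\{q\}\times T^4$.

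Let $f$ be a nonconstant function on $T^4$, and put $\tilde\varphi=\exp(3f)\varphi$. This conformal change preserves coassociative planes and their normal spaces. The new 4-form $\tilde\psi=\exp(4f)\psi$ satisfies
$$d\tilde\psi=4\,df\wedge\tilde\psi\neq0,$$
so $\tilde\tau_1=df$ and $\tilde\tau_2=0$. Since $df$ annihilates vectors normal to the tori, Theorem A gives $H=0$ on every coassociative. ∎

## Appendix. Agreement with the notation of [BM]

This appendix only translates notation; the proofs above do not depend on it.

In [BM], each of the three refined torsion vectors is obtained by projecting the torsion form orthogonally onto the image of an embedding $N\to U$, and then inverting that embedding. We check that their embedding is $j$. As verified below, their embeddings send $X$ to
$$
\frac{\iota_X(\psi-4e^{4567})}{\sqrt{12}},\qquad
\frac{\iota_X(3e^{123}-\varphi)}{\sqrt6},\qquad
\frac{\iota_X(\Phi-7e^{4567})}{\sqrt{42}} \tag{5}
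$$
in the associative, coassociative and Cayley cases respectively. The identity $*\iota_X\gamma=(-1)^{\deg\gamma-1}X\wedge*\gamma$ turns each of these into (2).

The second and third numerators in (5) are, by definition, their $W(X)$ and, for $X=e_r$, their $\rho_r$. In place of the first they write $\mathsf i\,\mathsf s(\iota_X\varphi)$, where
$$\mathsf s(a\wedge c)=a\circ c\quad(a\in P,\ c\in N),\qquad \mathsf i(a\circ b)=a\wedge\iota_b\varphi+b\wedge\iota_a\varphi .$$
By $\mathrm{SO}(4)$-equivariance, it suffices to compare the two expressions at $X=e_4$. There $\iota_{e_4}\varphi=-e^{15}-e^{26}+e^{37}$, and
$$
\begin{aligned}
\mathsf i(e^1\circ e^5)&=e^{127}+e^{136}+e^{235}+e^{567},\\
\mathsf i(e^2\circ e^6)&=e^{127}-e^{136}-e^{235}+e^{567},\\
\mathsf i(e^3\circ e^7)&=e^{127}-e^{136}+e^{235}-e^{567}.
\end{aligned}
$$
Hence
$$\mathsf i\,\mathsf s(\iota_{e_4}\varphi)=-e^{127}-e^{136}+e^{235}-3e^{567}=\iota_{e_4}(\psi-4e^{4567}),$$
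as required.

Finally, their scalar $[(\tau_3)_{0,0}]^\dagger$ is the component of $\tau_3$ along the unit vector in the direction of
$$\mathsf i\big(\mathrm{diag}(4,4,4,-3,-3,-3,-3)\big)=4(7e^{123}-\varphi).$$
It therefore equals the number $\langle\tau_3,w\rangle$ in Theorem C.

## References

- **[BM]** G. Ball and J. Madnick, *The mean curvature of first-order submanifolds in exceptional geometries with torsion*, arXiv:1909.08119. Our references are to the text dated September 2019.
- **[B1]** R. Bryant, *Metrics with exceptional holonomy*, Ann. of Math. 126 (1987), 525–576.
- **[B2]** R. Bryant, *Some remarks on $G_2$-structures*, Proceedings of the Gökova Geometry–Topology Conference 2005, 75–109.
- **[DSS]** C. De Lellis, E. Spadaro and L. Spolaor, *Uniqueness of tangent cones for 2-dimensional almost minimizing currents*, arXiv:1508.05266.
- **[HL]** R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.
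- **[HM]** J. Hirsch and M. Marini, *Uniqueness of tangent cones to boundary points of two-dimensional almost-minimizing currents*, arXiv:1909.13383.
- **[L]** Lê Hông Vân, *The minimal $\Phi$-Lagrangian surfaces in almost Hermitian manifolds*, Math. USSR-Sb. 67 (1990), 379–391.
- **[Mo]** C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.
- **[PR]** T. Pacini and A. Raffero, *Variation formulae for the volume of coassociative submanifolds*, arXiv:2207.13956.
- **[R]** P. Reynolds, PhD thesis, 2011, as cited in [BM].
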